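\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Length, visibility, and inradius of curves]{Length, visibility, and inradius\\ of closed and open curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain a sharp lower bound for the length $L$ of a closed curve in Euclidean $n$-space in terms of how much it sees of a sphere centered in its convex hull. For $n=3$ the visible area of the unit sphere is at most $L$, which strengthens the inequality $L\geq 4\pi$ of Ghomi and Wenk. For open space curves whose convex hull contains the unit sphere, we raise the lower bound for $L$ from $7.91$ to $9.53$, within $0.5\%$ of Zalgaller's example. We also show that Nazarov's estimate $L\geq Cn\sqrt n$ holds with $C=2/\sqrt3$, and prove an inequality in hyperbolic $3$-space which is sharp for infinitely many radii.
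\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A point $q$ of a sphere $S\subset\R^n$ is \emph{visible} from a curve $\gamma$ if $\gamma$ meets the closed half-space which touches $S$ at $q$ from the outside. Thus all of $S$ is visible exactly when $S$ lies in the convex hull of $\gamma$. The largest radius of such a sphere is the \emph{inradius} of the convex hull. Our first result is:

\begin{thm}\label{thm:main}
Let $\gamma$ be a closed rectifiable curve of length $L$ in $\R^n$, $n\geq3$, and $S$ be a sphere of radius $r$ whose center lies in the convex hull of $\gamma$. If $\nu\in[0,1]$ is the fraction of the area of $S$ which is visible from $\gamma$, then
\begin{equation}\label{eq:main}
L\geq c_n\,\nu\, r,\qquad\text{where}\qquad c_n:=2\pi\sqrt{\frac{(n-1)^{n-1}}{(n-2)^{n-2}}}.
\end{equation}
The constant $c_n$ is optimal for every $n$. When $n=3$, so that $c_n=4\pi$, equality is attained for every $\nu\in[3/4,1]$.
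\end{thm}

The case $n=3$, $\nu=1$ is the inequality $L\geq4\pi r$ of Ghomi and Wenk \cite{gw2}, who also showed that only the baseball curve attains it. Their theorem extended their solution \cite{gw1} of a conjecture of Zalgaller \cite{z96}. Our proof of \eqref{eq:main} is short and does not rely on those results, though we do not classify the cases of equality.

The corresponding problem for curves which need not be closed is still open. In the plane the answer is $L\geq(\pi+2)r$, by a theorem of Joris \cite{joris}. In $\R^3$, Zalgaller \cite[Sec. 2.12]{z03} constructed a spiral with $L/r\approx9.577$, while the best lower bound we know of is Ghomi's estimate $L/r\geq\sqrt{(\pi+2)^2+36}\approx7.91$ \cite[Thm. 1.2]{ghomi}. Our method closes more than $97\%$ of this gap:

\begin{thm}\label{thm:open}
If a rectifiable curve in $\R^3$ has length $L$, and its convex hull has inradius $r$, then
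$$
L\geq 9.53\,r.
$$
\end{thm}

In $\R^n$, Nazarov proved that $L\geq Cn\sqrt n\,r$ for an absolute constant $C$ \cite[Appendix]{gw2}. His argument uses Gaussian measure, and the value of $C$ it produces is below $10^{-40}$. On the other hand, a Hamiltonian cycle of the cross polytope has $L=2\sqrt2\,n\sqrt n\,r$ \cite{ahks}. We determine the least value of $L/r$ up to a factor of $\sqrt6$ in every dimension:

\begin{thm}\label{thm:higher}
If a rectifiable curve in $\R^n$ has length $L$, and its convex hull has inradius $r$, then
\begin{equation}\label{eq:higher}
L\geq\frac{2}{\sqrt3}\,n\sqrt n\,r .
\end{equation}
More precisely, for $n\geq4$,
\begin{equation}\label{eq:higher-open}
L^2\geq\Big(9.53^2+4\sum_{k=4}^nk^2\Big)r^2,
\end{equation}
and if the curve is closed, then
\begin{equation}\label{eq:higher-closed}
L^2\geq\Big(27\pi^2+16\sum_{k=5}^n\lceil k/2\rceil^2\Big)r^2.
\end{equation}
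\end{thm}

For closed curves in $\R^4$ this gives $L\geq3\sqrt3\,\pi r$, which is within $5\%$ of an explicit example (Note \ref{note:four}).

Our starting point is Ghomi's \emph{horizon} \cite{ghomi}, the measure of the tangent planes of $S$ which meet $\gamma$, counted with multiplicity. In \cite{gw1,gw2} the horizon is integrated along a minimal curve. The integrand is not pointwise bounded by the required constant, and this difficulty is overcome there by unfolding the curve and decomposing it into spirals. We instead pass to polygons and write both the length (Section \ref{sec:polygons}) and the horizon (Section \ref{sec:horizon}) as sums over \emph{vertices}. The $i$-th vertex determines an interval $[a_i,b_i]$, and for a closed polygon we obtain
$$
L=\sum_i\int_{a_i}^{b_i}dx,\qquad\text{visible area}\ \leq\ \sum_i\int_{a_i}^{b_i}\phi\,dx,
$$
where $\phi$ is an explicit bounded function. Minimality is needed only to ensure that $a_i\leq b_i$, which is the discrete form of the local convexity found in \cite{gw1,gw2}. Theorem \ref{thm:main} then follows by comparing the integrands (Section \ref{sec:main}). For an open polygon each end contributes an extra term, which we balance against the loss in this comparison (Section \ref{sec:open}). Theorem \ref{thm:higher} follows by induction on $n$ (Section \ref{sec:higher}). The inductive step extends an argument which Ghomi \cite{ghomi} used in $\R^3$, based on a theorem of Wienholtz.

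In the Appendix we prove the inequality $L\geq2\pi\sinh(2r)$ for closed curves in hyperbolic $3$-space. There the role of the baseball curve is played by the sphere-filling ropes of Gerlach and von der Mosel \cite{gvdm}. For recent work on the related problem where inradius is replaced by width, see \cite{bcwl}.

\section{Minimal Polygons}\label{sec:polygons}

A \emph{curve} is a continuous rectifiable map $\gamma\colon[0,1]\to\R^n$, which is \emph{closed} if $\gamma(0)=\gamma(1)$. We write $L(\cdot)$ for length, $\conv(\cdot)$ for convex hull, $o$ for the origin, and $A(\cdot)$ for area in the unit sphere $\S^{n-1}$. For a compact set $K\subset\R^n$ let
$$
V(K):=\Big\{u\in\S^{n-1}\ \Big|\ \max_{q\in K}\langle u,q\rangle\geq1\Big\}
$$
be the region visible from $K$, and let $V^+(K)$ be defined in the same way with strict inequality. Both sets depend only on $\conv(K)$, and grow with it.

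A \emph{polygon} $P$ is a sequence of vertices $v_0,\dots,v_N$, $N\geq1$, joined by edges $v_iv_{i+1}$ of positive length. If $P$ is \emph{open}, the edges are those with $0\leq i<N$. If $P$ is \emph{closed}, indices are taken modulo $N+1$, so that $v_Nv_0$ is an edge as well. Let $T_i$ be the unit vector pointing from $v_i$ to $v_{i+1}$, and set
$$
h_i:=|v_i|,\qquad a_i:=\langle v_i,T_i\rangle,\qquad b_i:=\langle v_i,T_{i-1}\rangle.
$$
For an open polygon we complete these definitions by $b_0:=0$ and $a_N:=0$. The edge $v_iv_{i+1}$ has length $b_{i+1}-a_i$. Therefore, in both cases,
\begin{equation}\label{eq:length}
L(P)=\sum_{i=0}^N(b_i-a_i).
\end{equation}
We also set
$$
p_i(x):=\sqrt{h_i^2-x^2}.
$$
Then the distance from $o$ to the line of the edge $v_iv_{i+1}$ is
\begin{equation}\label{eq:d}
d_i:=p_i(a_i)=p_{i+1}(b_{i+1}).
\end{equation}
We call $P$ \emph{taut} if $a_i\leq b_i$ for all $i$.

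\begin{lem}\label{lem:taut}
Let $\gamma$ be a nonconstant curve with $o\in\conv(\gamma)$, and $\epsilon>0$. Then there is a taut open polygon $P$ such that
$$
o\in\conv(P),\qquad V(\gamma)\subset V^+(P),\qquad L(P)\leq(1+\epsilon)L(\gamma).
$$
If $\gamma$ is closed, then there is also a taut closed polygon with these properties.
\end{lem}

\begin{proof}
By Carath\'eodory's theorem, $o$ lies in the convex hull of finitely many points of $\gamma$. Inscribe in $\gamma$ a polygon of the desired type whose vertices include these points, and such that each point of $\gamma$ is at distance less than $\epsilon/(1+\epsilon)$ from a vertex. Dilating it by $1+\epsilon$ gives a polygon $Q$ with the three displayed properties.

Now consider all polygons of the same type and with as many vertices as $Q$, repetitions allowed, whose convex hulls contain $\conv(Q)$. Those of length at most $L(Q)$ lie within distance $L(Q)$ of $o$, and form a compact family. Take a shortest one, and delete consecutive repetitions to obtain $P$. Then $P$ inherits the three properties from $Q$.

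Since $o\in\conv(P)$, each linear function attains its maximum over $P$ at a vertex where it is nonnegative. So replacing $v_i$ by $(1+t)v_i$, $t>0$, does not decrease any of these maxima, and the new convex hull contains $\conv(P)$. Hence the length cannot decrease either. Its derivative at $t=0$ is $b_i-a_i$, so $P$ is taut.
\end{proof}

\section{The Horizon Formula}\label{sec:horizon}

Let $n\geq3$, and $\omega$ be the volume of the unit ball in $\R^{n-2}$. We will use the coordinates
\begin{equation}\label{eq:coordinates}
u=(\varrho\cos\beta,\,\varrho\sin\beta,\,y),\qquad y\in\R^{n-2},\quad \varrho=\sqrt{1-|y|^2},
\end{equation}
on $\S^{n-1}$, in which the area element is $d\beta\,dy$. In particular $A(\S^{n-1})=2\pi\omega$. Define
$$
\phi(p):=\frac{\omega}{p}\Big(1-\frac1{p^2}\Big)^{(n-2)/2}\quad\text{for }p\geq1,
$$
and $\phi(p):=0$ for $0\leq p\leq1$. Differentiating $\log\phi$ shows that $\phi$ increases on $[1,\sqrt{n-1}]$ and decreases thereafter. So
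\begin{equation}\label{eq:max}
\max\phi=\phi(\sqrt{n-1})=\frac{2\pi\omega}{c_n}.
\end{equation}
For $|x|\leq h$ set
$$
F(h,x):=\int_{-h}^x\phi\big(\sqrt{h^2-\xi^2}\big)\,d\xi.
$$

\begin{lem}\label{lem:cap}
Let $v\in\R^n$, $T\in\S^{n-1}$, $h:=|v|$, and $x:=\langle v,T\rangle$. Then the set of $u\in\S^{n-1}$ with $\langle u,v\rangle>1$ and $\langle u,T\rangle>0$ has area $F(h,x)$.
\end{lem}

\begin{proof}
We may assume that $h>1$, $v=(h,0,0)$, and $T=(\cos\alpha,\sin\alpha,0)$ in $\R\times\R\times\R^{n-2}$, where $0\leq\alpha\leq\pi$. In the coordinates \eqref{eq:coordinates} the two conditions become
$$
h\varrho\cos\beta>1,\qquad \alpha-\pi/2<\beta<\pi/2.
$$
For fixed $\beta$ put $p:=h\cos\beta$. The first condition says that $|y|^2<1-p^{-2}$, and these $y$ fill a volume $p\,\phi(p)$. So the area is $\int_{\alpha-\pi/2}^{\pi/2}p\,\phi(p)\,d\beta$. The substitution $\xi=-h\sin\beta$, for which $d\xi=-p\,d\beta$, turns this into $F(h,h\cos\alpha)$.
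\end{proof}

In particular, the whole cap $V^+(\{v\})$ has area $F(h,h)=2F(h,0)$. The next proof counts the components of a superlevel set as the number of local maxima minus the number of local minima, as in Morse theory.

\begin{prop}\label{prop:horizon}
Let $P$ be a polygon with $o\in\conv(P)$. If $P$ is closed, then
\begin{equation}\label{eq:closed}
A\big(V^+(P)\big)\leq\sum_{i=0}^N\int_{a_i}^{b_i}\phi\big(p_i(x)\big)\,dx.
\end{equation}
If $P$ is open, then
\begin{equation}\label{eq:open}
A\big(V^+(P)\big)\leq F(h_0,0)+F(h_N,0)+\sum_{i=0}^N\int_{a_i}^{b_i}\phi\big(p_i(x)\big)\,dx.
\end{equation}
\end{prop}

\begin{proof}
For $u\in\S^{n-1}$, let $\chi_i(u)$ and $\eta_i(u)$ be the indicators of the conditions $\langle u,v_i\rangle>1$ and $\langle u,T_i\rangle>0$ respectively. If $P$ is open, put $\eta_{-1}:=1$ and $\eta_N:=0$. Set
$$
M(u):=\sum_{i=0}^N\chi_i(u)\big(\eta_{i-1}(u)-\eta_i(u)\big).
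$$
Since $o\in\conv(P)$, the $\chi_i(u)$ are not all equal to $1$. So the vertices with $\chi_i(u)=1$ split into maximal runs $v_j,\dots,v_k$ of consecutive vertices. The terms of $M(u)$ which belong to such a run telescope to $\eta_{j-1}(u)-\eta_k(u)=1-0$. Thus $M(u)$ is the number of runs, and
$$
A\big(V^+(P)\big)\leq\int_{\S^{n-1}}M(u)\,du.
$$
By Lemma \ref{lem:cap}, the integral of the $i$-th term of $M$ is $F(h_i,b_i)-F(h_i,a_i)$, unless $v_i$ is an end of an open polygon. This proves \eqref{eq:closed}. The two ends of an open polygon contribute $2F(h_0,0)-F(h_0,a_0)$ and $F(h_N,b_N)$. Since $b_0=a_N=0$, we obtain \eqref{eq:open}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We may assume that $S=\S^{n-1}$ and $\gamma$ is nonconstant. Let $P$ be the taut closed polygon given by Lemma \ref{lem:taut}. Since $a_i\leq b_i$, it follows from \eqref{eq:closed}, \eqref{eq:max}, and \eqref{eq:length} that
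$$
2\pi\omega\,\nu\leq A\big(V^+(P)\big)\leq\frac{2\pi\omega}{c_n}\sum_i(b_i-a_i)=\frac{2\pi\omega}{c_n}L(P)\leq\frac{2\pi\omega}{c_n}(1+\epsilon)L.
$$
Letting $\epsilon\to0$ yields \eqref{eq:main}.

Next let $\gamma$ be the circle of radius $\sqrt{n-1}$ about $o$ in the plane $y=0$. It sees the points with $|y|^2\leq(n-2)/(n-1)$. So $\nu=((n-2)/(n-1))^{(n-2)/2}$, and $c_n\nu=2\pi\sqrt{n-1}=L$. Hence $c_n$ is optimal.

Finally let $n=3$ and $\pi/2\leq\theta\leq\pi$. Let $J$ be the arc of the equator of $\S^2$ with longitudes in $[0,\theta]$, let $\Gamma$ be the curve of points at spherical distance $\pi/4$ from $J$, and set $\gamma:=\sqrt2\,\Gamma$. Then $\gamma$ consists of four arcs of unit circles, two of length $\pi$ and two of length $\theta$. So $L=2\pi+2\theta$. The convex hull of $\gamma$ contains positive multiples of the points of the equator with longitudes $-\pi/4$, $\theta/2$, and $\theta+\pi/4$. These do not lie in an open semicircle, so $o\in\conv(\gamma)$.

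The region $V(\gamma)$ consists of the points within spherical distance $\pi/4$ of $\Gamma$, which include all points within distance $\pi/2$ of $J$. In particular it contains the two hemispheres centered at the ends of $J$, whose union has area $2\pi+2\theta$. So equality holds in \eqref{eq:main}, with $\nu=(\pi+\theta)/(2\pi)$. This covers all $\nu\in[3/4,1]$, and completes the proof. \qed

\begin{note}
The last example is the baseball curve when $\theta=\pi$. The condition on the center of $S$ cannot be omitted from Theorem \ref{thm:main}, since a single distant point sees almost half of $S$. For curves which lie on a sphere concentric with $S$, \eqref{eq:main} also follows from the classical bound for the volume of a spherical tube; see Hotelling \cite{hotelling} and Naiman \cite{naiman}.
\end{note}

\section{Proof of Theorem \ref{thm:open}}\label{sec:open}

In this section $n=3$. Thus $\phi(p)=2\sqrt{p^2-1}/p^2$ for $p\geq1$, and $\max\phi=\phi(\sqrt2)=1$. Since $F(h,x)$ is the area of a part of a cap, $F<2\pi$. Furthermore $F(h,0)$ is nondecreasing in $h$, and equals $\pi(1-1/h)$ for $h\geq1$. For $x\geq0$ set
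$$
g(x):=x+2\pi-F\big(\sqrt{2+x^2},\,x\big).
$$

\begin{prop}\label{prop:open}
Let $P$ be a taut open polygon with $o\in\conv(P)$ and $V^+(P)=\S^2$. Then $L(P)\geq2\inf g$.
\end{prop}

\begin{proof}
With $d_i$ as in \eqref{eq:d}, set
$$
m:=\min_{0\leq i<N}d_i,\qquad \mu:=\max\{m,\sqrt2\},\qquad\lambda:=\phi(\mu)\in(0,1].
$$
The function $p_i$ is concave on $[a_i,b_i]$. Its values at the ends of this interval are among the numbers $d_j$, $h_0$, $h_N$, all of which are at least $m$. So $p_i\geq m$ on $[a_i,b_i]$, and consequently $\phi(p_i)\leq\lambda$ there. Hence
$$
D_i:=\int_{a_i}^{b_i}\big(\lambda-\phi(p_i(x))\big)\,dx\geq0.
$$
By \eqref{eq:length} and \eqref{eq:open},
\begin{equation}\label{eq:deficit}
4\pi\leq\lambda L(P)+F(h_0,0)+F(h_N,0)-\sum_{i=0}^ND_i.
\end{equation}

Let $k$ be the largest index with $d_k=m$. We claim that there exists $H\geq\mu$ such that
\begin{equation}\label{eq:end}
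F(h_N,0)-\sum_{i>k}D_i\leq F(H,X)-\lambda X,\qquad\text{where}\quad X:=\sqrt{H^2-\mu^2}.
\end{equation}
Choose $j>k$ with $h_j=\max_{i>k}h_i$. If $h_j\leq\mu$, then \eqref{eq:end} holds with $H:=\mu$. So assume that $h_j>\mu$, and set $H:=h_j$.

First we check that $a_j\leq0\leq b_j$. Either $j=N$ or $h_{j+1}\leq h_j$, and in both cases $a_j\leq0$. If $j>k+1$, then $h_{j-1}\leq h_j$, which gives $b_j\geq0$. If $j=k+1$ and $b_j<0$, then $a_j\leq b_j<0$ because $P$ is taut. It follows that $j<N$ and $d_j=p_j(a_j)\leq p_j(b_j)=m$, contrary to the choice of $k$.

Now consider the intervals $p_i([a_i,b_i])$ for $k<i\leq j$. By \eqref{eq:d}, consecutive ones intersect, and the first contains $m$. The last contains $p_j(0)=H$. So together they cover $[\mu,H]$. On each monotone branch of $p=p_i(x)$ we have
$$
\Big|\frac{dx}{dp}\Big|=\frac{p}{\sqrt{h_i^2-p^2}}\geq\frac{p}{\sqrt{H^2-p^2}}.
$$
Since the integrands in $D_i$ are nonnegative, we conclude that
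$$
\sum_{i>k}D_i\geq\int_\mu^H\frac{(\lambda-\phi(p))\,p}{\sqrt{H^2-p^2}}\,dp
=\int_0^X\Big(\lambda-\phi\big(\sqrt{H^2-x^2}\big)\Big)dx
=\lambda X-F(H,X)+F(H,0).
$$
As $F(h_N,0)\leq F(H,0)$, this proves \eqref{eq:end}.

Reversing the direction of $P$ replaces $[a_i,b_i]$ by $[-b_i,-a_i]$, and so preserves tautness and the numbers $D_i$. Thus, if $k'\leq k$ is the smallest index with $d_{k'}=m$, then there exists $H'\geq\mu$ such that
$$
F(h_0,0)-\sum_{i\leq k'}D_i\leq F(H',X')-\lambda X',\qquad\text{where}\quad X':=\sqrt{H'^2-\mu^2}.
$$
No index occurs both in this sum and in \eqref{eq:end}. So \eqref{eq:deficit} yields
\begin{equation}\label{eq:two}
L(P)\geq\Big(X+\frac{2\pi-F(H,X)}{\lambda}\Big)+\Big(X'+\frac{2\pi-F(H',X')}{\lambda}\Big).
\end{equation}

Finally, let $Y:=\sqrt{H^2-2}\geq X$. For $x\in[X,Y]$ the number $\sqrt{H^2-x^2}$ lies in $[\sqrt2,\mu]$, where $\phi\geq\lambda$. Therefore $F(H,Y)-F(H,X)\geq\lambda(Y-X)$. Using $F<2\pi$ and $\lambda\leq1$, we obtain
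$$
X+\frac{2\pi-F(H,X)}{\lambda}\geq Y+\frac{2\pi-F(H,Y)}{\lambda}\geq g(Y).
$$
The second term of \eqref{eq:two} is estimated in the same way.
\end{proof}

\begin{lem}\label{lem:g}
$\inf g>4.765$.
\end{lem}

\begin{proof}
For fixed $h>1$ and $\xi^2<h^2-1$, a primitive of $\phi(\sqrt{h^2-\xi^2})$ is
$$
2\arcsin\frac{\xi}{\sqrt{h^2-1}}-\frac2h\arctan\frac{\xi}{h\sqrt{h^2-1-\xi^2}}.
$$
Putting $h:=\sqrt{2+x^2}$ and $s:=x/h\in[0,1)$, we find that
$$
g(x)=\pi+x-2\arctan x+\frac{\pi+2\arctan s}{h}.
$$
Since $2/h^2=1-s^2$, differentiation gives
$$
g'(x)=-s(1-s^2)\,\psi(s),\qquad\text{where}\quad\psi(s):=\frac\pi2+\arctan s-\frac{s}{1-s^2}.
$$
The function $\psi$ is strictly decreasing on $[0,1)$, with $0<\psi(0.8)<0.024$ and $\psi(0.81)<0$. The values $s=0.8$ and $s=0.81$ correspond to $x_0=4\sqrt2/3=1.8856\ldots$ and $x_1=1.9533\ldots$ respectively. So $g$ attains its minimum at a point $x_*\in(x_0,x_1)$, and on $[x_0,x_*]$ we have $|g'|\leq0.81\cdot0.36\cdot0.024<0.007$. Furthermore
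$$
g(x_0)=\pi+\frac{4\sqrt2}3-2\arctan\frac{4\sqrt2}3+\frac{3}{5\sqrt2}\Big(\pi+2\arctan\frac45\Big)=4.7662\ldots
$$
Hence $g(x_*)>4.7662-0.007\cdot0.07>4.765$.
\end{proof}

To prove Theorem \ref{thm:open} we may assume, after a similarity, that $r=1$ and $\S^2\subset\conv(\gamma)$. Then $V(\gamma)=\S^2$. By Lemma \ref{lem:taut}, Proposition \ref{prop:open}, and Lemma \ref{lem:g}, we have $(1+\epsilon)L\geq9.53$ for every $\epsilon>0$, which completes the proof. \qed

\section{Proof of Theorem \ref{thm:higher}}\label{sec:higher}

For $n=3$ the following lemma is due to Wienholtz; see \cite[Sec. 3]{ghomi}. In general it is a version for curves of the zigzag theorem of Chalendar, Fricain, Popov, Timotin, and Troitsky \cite{cfptt}, according to which each $k$-dimensional subspace of $\R^N$ contains a vector of supremum norm $1$ with $k$ coordinates alternately equal to $\pm1$. We include a proof.

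\begin{lem}\label{lem:zigzag}
Let $\gamma$ be a curve in $\R^n$, $n\geq2$, which does not lie in a hyperplane. Then there exist $u\in\S^{n-1}$ and $t_0<\dots<t_n$ at which $f_u:=\langle\gamma,u\rangle$ alternately attains its maximum and its minimum.
\end{lem}

\begin{proof}
Let $Z_k$ be the set of $u\in\S^{n-1}$ for which there are $t_0<\dots<t_k$ such that $f_u(t_i)=\max f_u$ for even $i$, and $f_u(t_i)=\min f_u$ for odd $i$. No $f_u$ is constant, so consecutive points $t_i$ cannot merge in a limit. Hence $Z_k$ is closed. Moreover
\begin{equation}\label{eq:Z}
Z_1\cup(-Z_1)=\S^{n-1},\qquad Z_k\cap(-Z_k)\subset Z_{k+1}\cup(-Z_{k+1}).
\end{equation}
Indeed, if $u\in Z_k\cap(-Z_k)$, then $f_u$ has an alternating sequence which starts with a maximum, and another which starts with a minimum. The earlier of the two starting points may be prefixed to the other sequence.

Let $\delta_k(u):=\min\{1,\dist(u,Z_k)\}$, with $\delta_k:=1$ if $Z_k$ is empty. By the Borsuk--Ulam theorem there exists $u\in\S^{n-1}$ with $\delta_k(u)=\delta_k(-u)$ for $k=1,\dots,n-1$. For these $k$, if $u$ lies in one of the sets $\pm Z_k$, then it lies in both. So \eqref{eq:Z} shows inductively that $u\in Z_n\cup(-Z_n)$.
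\end{proof}

Let $\ell_n$ be the infimum of the lengths of curves in $\R^n$ whose convex hull contains a unit ball, and let $\ell_n^\circ$ be the corresponding infimum for closed curves. Let $\gamma$ be one of these curves, with $n\geq2$. Take $u$ from Lemma \ref{lem:zigzag}, and let $\overline\gamma$ be the orthogonal projection of $\gamma$ into $u^\perp$.

Since $\max f_u-\min f_u\geq2$, the total variation $L(f_u)$ is at least $2n$. If $\gamma$ is closed and $n$ is odd, then $f_u$ passes between its extreme values once more on the way from $t_n$ back to $t_0$. So $L(f_u)\geq4\lceil n/2\rceil$ for closed curves. Furthermore, $\conv(\overline\gamma)$ contains a unit ball of $u^\perp$, and $\overline\gamma$ is closed whenever $\gamma$ is. Minkowski's inequality, applied to inscribed polygons, gives $L(\gamma)^2\geq L(\overline\gamma)^2+L(f_u)^2$. Therefore
$$
\ell_n^2\geq\ell_{n-1}^2+4n^2,\qquad(\ell_n^\circ)^2\geq(\ell_{n-1}^\circ)^2+16\lceil n/2\rceil^2.
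$$
Starting from $\ell_1=2$ we get $\ell_n^2\geq4\sum_{k=1}^nk^2\geq4n^3/3$, which is \eqref{eq:higher}. Theorem \ref{thm:open} gives $\ell_3\geq9.53$, which yields \eqref{eq:higher-open}. Theorem \ref{thm:main} with $\nu=1$ gives $\ell_4^\circ\geq c_4=3\sqrt3\,\pi$, which yields \eqref{eq:higher-closed}. \qed

\begin{note}\label{note:four}
In $\R^4$ we have
$$
16.32<3\sqrt3\,\pi\leq\ell_4^\circ\leq2\pi(1+\sqrt3)<17.17.
$$
For the upper bound let $z:=\sqrt3/(1+\sqrt3)$, $\alpha:=\sqrt{2/z}$, and $\beta:=1/\sqrt{4z(1-z)}$. The closed curve $\gamma(t):=(\alpha e^{it},\beta e^{2it})$, $0\leq t\leq2\pi$, in $\mathbf C^2=\R^4$ has length $2\pi\sqrt{\alpha^2+4\beta^2}=2\pi(1+\sqrt3)$. To see that $\S^3\subset\conv(\gamma)$, it is enough to show that $|y|\leq1$ whenever $y=(y_1,y_2)\in\mathbf C^2$ satisfies $\langle\gamma,y\rangle\leq1$. By the Fej\'er--Riesz theorem,
$$
1-\langle\gamma(t),y\rangle=|q_0+q_1e^{it}+q_2e^{2it}|^2
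$$
for some $q_j\in\mathbf C$. Put $\tau:=|q_0|^2+|q_2|^2$. Comparing coefficients gives $|q_1|^2=1-\tau$, $\alpha^2|y_1|^2\leq8\tau(1-\tau)$, and $\beta|y_2|\leq\tau$. So
$$
|y|^2\leq4z\tau(1-\tau)+4z(1-z)\tau^2=1-(1-2z\tau)^2\leq1.
$$
The exact values of $\ell_n$ for $n\geq3$, and of $\ell_n^\circ$ for $n\geq4$, remain unknown.
\end{note}

\section*{Appendix: Hyperbolic Space}

Proposition \ref{prop:horizon} involves only lines and half-spaces, so it may also be applied in the projective model of hyperbolic space $\mathbf H^3$. This leads to:

\begin{thm}\label{thm:hyperbolic}
Let $\gamma$ be a closed rectifiable curve of length $L$ in $\mathbf H^3$ whose convex hull contains a ball of radius $r$. Then
$$
L\geq2\pi\sinh(2r).
$$
Equality is attained whenever $\tanh^2r=\cos(\pi/k)$ for an integer $k\geq3$.
\end{thm}

\begin{proof}
We work in the Klein model, with the center of the ball at $o$. Convex hulls are then Euclidean ones, and the ball has Euclidean radius $\tanh r$. Fix $0<R<\tanh r$, and inscribe in $\gamma$ a closed polygon $Q$ whose convex hull contains the closed ball of Euclidean radius $R$ about $o$ in its interior. As in Lemma \ref{lem:taut}, let $P$ minimize the hyperbolic length among closed polygons with at most as many vertices as $Q$ whose convex hulls contain $Q$. The minimizer exists since competitors of length at most $L$ stay within hyperbolic distance $L$ of $o$. We keep the Euclidean meaning of $h_i$, $a_i$, $b_i$, and $p_i$.

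Consider a point $v\neq o$ on a line with Euclidean unit direction $T$, and put $h:=|v|$, $x:=\langle v,T\rangle$. The signed hyperbolic distance to $v$ from the point of the line nearest to $o$ is
$$
\xi(h,x):=\arsinh\frac{x}{\sqrt{1-h^2}}.
$$
By the trigonometry of right triangles, the hyperbolic angle at $v$ between $T$ and the outward radial direction has cosine $\tanh\xi(h,x)/h$. So moving a vertex $v_i\neq o$ radially outward with unit speed changes the length of $P$ at the rate
$$
\big(\tanh\xi(h_i,b_i)-\tanh\xi(h_i,a_i)\big)/h_i.
$$
This motion does not shrink the convex hull, so $a_i\leq b_i$. If $v_i=o$, then $a_i=b_i=0$. Thus $P$ is taut, and its hyperbolic length is
$$
\sum_i\big(\xi(h_i,b_i)-\xi(h_i,a_i)\big)=\sum_i\int_{a_i}^{b_i}\frac{dx}{\sqrt{1-p_i(x)^2}}\leq L.
$$

For $R\leq p<1$, the inequality between the arithmetic and geometric means gives
$$
2\sqrt{(p^2-R^2)\,R^2(1-p^2)}\leq p^2(1-R^2).
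$$
Hence
$$
\frac1R\,\phi\Big(\frac pR\Big)=\frac{2\sqrt{p^2-R^2}}{p^2}\leq\frac{1-R^2}{R}\cdot\frac1{\sqrt{1-p^2}},
$$
while $\phi(p/R)=0$ for $p<R$. Applying \eqref{eq:closed} to the polygon $P/R$, we obtain
$$
4\pi\leq\sum_i\int_{a_i}^{b_i}\frac1R\,\phi\Big(\frac{p_i(x)}R\Big)dx\leq\frac{1-R^2}R\,L.
$$
Letting $R\to\tanh r$ yields $L\geq4\pi\sinh r\cosh r$, as desired.

Now set $R:=\tanh r$ and $\rho:=\pi/(2k)$, and suppose that $R^2=\cos2\rho$. Gerlach and von der Mosel \cite[Sec. 2]{gvdm} constructed a closed curve in $\S^2$ of length $2\pi/\sin\rho$ which comes within spherical distance $\rho$ of every point of $\S^2$. Dilate it by $h:=R/\cos\rho$, and note that $1-h^2=\tan^2\rho>0$. The support function of the resulting curve is at least $h\cos\rho=R$, so its convex hull contains the ball of hyperbolic radius $r$ about $o$. Its hyperbolic length is
$$
\frac{2\pi}{\sin\rho}\cdot\frac{h}{\sqrt{1-h^2}}=\frac{2\pi R}{\sin^2\rho}=\frac{4\pi R}{1-R^2}=2\pi\sinh(2r).\qedhere
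$$
\end{proof}

\end{document}
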